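\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf k}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bftau}{{\boldsymbol\tau}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calJ}{\mathcal J}
\newcommand{\grS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Higher order expansions: a short proof]{A short proof of the higher
order expansion for points on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the number of integer solutions of $F(\bfx)=n$ in an expanding
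box, where $F$ is a form in many variables. Schindler has proved a
multi-term asymptotic formula for this number, with lower order terms
attached to the faces of the box. We give a short proof of her theorem from
Birch's original Weyl inequality and the one-dimensional Euler--Maclaurin
formula. It requires no study of $F$ on the faces, and all error terms are
controlled by one pointwise inequality. The number of variables it needs
grows linearly with the order of the expansion, instead of quadratically.
The expansion for rational points of bounded height on $F(\bfx)=0$ follows
in the same range.
\end{abstract}

\maketitle

\section{Introduction}

Fix a form $F\in\Z[x_1,\ldots,x_s]$ of degree $d\geq2$ and a box
$\calB=\prod_{i=1}^s(a_i,b_i]$ with real endpoints $a_i<b_i$. We are
interested in the behaviour of
\[
R_\calB(P,n)=\sharp\{\bfx\in\Z^s\cap P\calB: F(\bfx)=n\}
\]
for integers $n$ and large real $P$. Write $V^*$ for the affine variety on
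which $\nabla F$ vanishes, and put
\[
\kappa=\frac{s-\dim V^*}{(d-1)2^{d-1}}.
\]
For $\kappa>2$, Birch \cite{Bir62} showed by the circle method that
\begin{equation}\label{birch}
R_\calB(P,n)=\grS(n)\calJ(P^{-d}n)P^{s-d}+O(P^{s-d-\delta})
\end{equation}
with some $\delta>0$, where $\grS$ and $\calJ$ are the usual singular series
and integral. Fewer variables suffice if $n=0$ and the solutions are
counted with a smooth weight; see Browning and Prendiville \cite{BP17} and
the recent work of Diao and Wurzinger \cite{DW26}.

With a sharp cut-off the error in \eqref{birch} can be as large as
$P^{s-d-1}$, however many variables there are. Loh \cite{Loh96} found this
in Waring's problem, and Vaughan and Wooley \cite{VW18} traced it to
secondary main terms. Schindler \cite{Sch14} then obtained an expansion of
arbitrary order for general forms. Our purpose is to give a simpler proof
of her result, and we begin with the definition of its coefficients.

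The terms are indexed by triples $t=(I_1,I_2,\bftau)$, consisting of
disjoint sets $I_1,I_2\subset\{1,\ldots,s\}$ and a vector
$\bftau\in\Z_{\geq0}^s$ supported on $I_1\cup I_2$. We denote the
complement of $I_1\cup I_2$ by $I_3$ and set
\[
|t|=|I_1|+|I_2|+\tau_1+\ldots+\tau_s.
\]
Let $\calB_t$ be the face of the closure of $\calB$ on which $x_i=b_i$ for
$i\in I_1$ and $x_i=a_i$ for $i\in I_2$. The singular integral belonging to
$t$ is defined by
\[
J_t(\gamma)=\int_{\calB_t}\partial_\bfx^{\bftau}e(\gamma F(\bfx))
\prod_{i\in I_3}\mathrm dx_i,
\qquad
\calJ_t(y)=\int_\R J_t(\gamma)e(-\gamma y)\dd\gamma,
\]
where $e(x)=e^{2\pi ix}$. Next let $\beta_k(x)=B_k(\{x\})$ be the periodic
Bernoulli functions. Given $t$, $P$ and $q$, put
\[
w_i(z)=
\begin{cases}
\dfrac{(-1)^{\tau_i+1}}{(\tau_i+1)!}\,
\beta_{\tau_i+1}\Bigl(\dfrac{Pb_i-z}{q}\Bigr)&\text{if }i\in I_1,\\[2ex]
\dfrac{(-1)^{\tau_i}}{(\tau_i+1)!}\,
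\beta_{\tau_i+1}\Bigl(\dfrac{Pa_i-z}{q}\Bigr)&\text{if }i\in I_2,\\[2ex]
1&\text{if }i\in I_3.
\end{cases}
\]
The singular series belonging to $t$ is defined by
\begin{align*}
S_t(P;r,q)&=\sum_{0\leq\bfz<q}e\Bigl(\frac rqF(\bfz)\Bigr)
\prod_{i=1}^sw_i(z_i),\\
\grS_t(P,n)&=\sum_{q=1}^\infty\sum_{\substack{r=1\\(r,q)=1}}^q
q^{|t|-s}S_t(P;r,q)e\Bigl(-\frac rqn\Bigr).
\end{align*}

\begin{theorem}\label{thm1}
Let $K\geq1$ be an integer with
\begin{equation}\label{hyp}
s-\dim V^*>(d-1)2^{d-1}(K+1).
\end{equation}
Then $\grS_t$ and $\calJ_t$ converge absolutely whenever $|t|<K$. If
$0<\delta\leq1$ and $\delta<\kappa-K-1$, then uniformly in $P\geq1$ and
$n\in\Z$ we have
\[
R_\calB(P,n)=\sum_{|t|<K}\grS_t(P,n)\calJ_t(P^{-d}n)P^{s-d-|t|}
+O\bigl(P^{s-d-(K-1)-\delta}\bigr).
\]
\end{theorem}

Theorem 1.1 of \cite{Sch14} is this statement, for some $\delta>0$, with
$2K^2+2K-2$ in place of $K+1$ in \eqref{hyp}. The difference of these two
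numbers is $(K-1)(2K+3)\geq0$, so that theorem is contained in ours.

Like Schindler, we produce the main terms by Euler--Maclaurin summation in
residue classes; Lemma \ref{expansion} below is a version of
\cite[Lemma 5.1]{Sch14}. The simplification lies in the estimates, and it
comes from two observations.

The first is that $J_t(\gamma)$ is a derivative of the integral of
$e(\gamma F)$ over a full-dimensional box, taken with respect to the
endpoints of the box. Birch's bound for this integral is uniform in the
endpoints, and Taylor's theorem carries it over to the derivatives. In
\cite{Sch14} the integrals $J_t$ are instead expanded and compared with
weighted exponential sums on the faces. This calls for a Weyl inequality
with weights and inhomogeneous phases, adapted from \cite{BP17}, and for
bounds on the singular loci of the restrictions of $F$. Neither is needed
here. Writing Euler--Maclaurin boundary terms as derivatives with respect
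to moving facets is an idea of Pukhlikov and Khovanskii \cite{PK93}, used
for Riemann sums by Guillemin and Sternberg \cite{GS07}. Our use of
Taylor's theorem is the standard argument behind the Landau--Kolmogorov
inequalities, which goes back to \cite{Lan14}.

The second observation is that, at the point $\alpha=r/q+\gamma P^{-d}$,
all our bounds can be expressed through the familiar quantity
$H=q\max(1,|\gamma|)$. As a result the exponential sum differs from its
expansion by at most a power of $P$ times an integrable function of $H$,
and the theorem follows on integrating this one inequality. There is no
pruning of minor arcs, no truncation and completion of singular series and
integrals, and no balancing of error terms. To prove the inequality we
expand well beyond order $K$ and use the cancellation in the surplus terms.
This is the source of the weaker hypothesis \eqref{hyp}.

\medskip
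As in \cite{Sch14}, there is an application to the hypersurface
$X\subset\mathbb P^{s-1}$ given by $F=0$. Let $N_X(P)$ count the points of
$X(\Q)$ whose coprime integer coordinates satisfy $\max_i|x_i|\leq P$. Take
$\calB=(-1,1]^s$ and set
\[
\widetilde\grS_t(P)=\frac12\sum_{m=1}^\infty
\frac{\mu(m)}{m^{s-d-|t|}}\,\grS_t(P/m,0).
\]

\begin{theorem}\label{thm2}
Let $K$ and $\delta$ be as in Theorem \ref{thm1}. For non-integral $P>1$ we
have
\[
N_X(P)=\sum_{|t|<K}\widetilde\grS_t(P)\calJ_t(0)P^{s-d-|t|}
+O\bigl(P^{s-d-(K-1)-\delta}\bigr).
\]
For integers $P\geq1$ the same holds with $\widetilde\grS_t(P)$ replaced by
its limit from the right.
\end{theorem}

This corresponds to \cite[Theorem 1.2]{Sch14}. We single out integral $P$
because the height condition describes a closed box, whereas $\calB$ is
half-open.

\medskip
Sections \ref{sec:notation} and \ref{sec:weyl} contain the two results that
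we quote and set up the circle method. We expand the exponential sum in
section \ref{sec:major}, bound the two factors of each term in sections
\ref{sec:series} and \ref{sec:integral}, and prove both theorems in section
\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:notation}

Inequalities involving vectors are read coordinatewise, and the integral
over a vertex means the value there. We fix $c=1+\max_i(|a_i|+|b_i|)$. The
letter $\calC$ stands for any product of intervals contained in $[-c,c]^s$,
and
\[
S_\calC(\alpha,P)=\sum_{\bfx\in\Z^s\cap P\calC}e(\alpha F(\bfx)),
\qquad S(\alpha)=S_\calB(\alpha,P).
\]
Estimates involving $\eps$ hold for each $\eps>0$. Implied constants may
depend on $F$, $\calB$, $K$, $\delta$, $\eps$, $t$ and on orders of
differentiation or expansion. They never depend on $P$, $n$, $\alpha$, $r$,
$q$, $\gamma$ or $\calC$.

For real $\gamma$ we abbreviate $L=\max(1,|\gamma|)$ and
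$f(\bfx)=e(\gamma F(\bfx))$. By the chain and product rules,
\begin{equation}\label{trivial}
\partial^{\bfk}f(\bfx)\ll L^{|\bfk|}\qquad(\bfx\in[-c,c]^s),
\end{equation}
where $|\bfk|$ is the sum of the entries of the multi-index $\bfk$.

The Euler--Maclaurin formula \cite[Theorem B.5]{MV07} states that for real
$a<b$, a smooth function $G$ and an integer $N\geq1$,
\begin{equation}\label{EM}
\begin{split}
\sum_{a<y\leq b}G(y)=\int_a^bG(y)\dd y
&+\sum_{k=1}^N\frac{(-1)^k}{k!}
\Bigl[\beta_k(y)G^{(k-1)}(y)\Bigr]_{y=a}^{y=b}\\
&-\frac{(-1)^N}{N!}\int_a^b\beta_N(y)G^{(N)}(y)\dd y.
\end{split}
\end{equation}

\section{Weyl estimates}\label{sec:weyl}

Our only source of cancellation is the minor arc bound behind
\eqref{birch}.

\begin{lemma}[Birch {\cite[Lemma 4.3]{Bir62}}]\label{weyl}
Let $P\geq1$, $Q>0$ and $\alpha\in\R$. Suppose that no coprime integers
$r,q$ satisfy $1\leq q\leq Q$ and $|q\alpha-r|\leq QP^{-d}$. Then,
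uniformly in $Q$ and $\calC$,
\[
S_\calC(\alpha,P)\ll P^{s+\eps}Q^{-\kappa}.
\]
\end{lemma}

To match Birch's normalisation, replace $(P,\calC)$ by $(3cP,\calC/3c)$,
which preserves the hypothesis, and write $Q=P^{(d-1)\theta}$. The case
$\theta\leq0$ is trivial, and $\theta\leq1$ by Dirichlet's approximation
theorem. In view of the factor $P^\eps$, finitely many values of $\theta$
suffice. Birch's constant is independent of the box, which disappears from
his argument at the Weyl differencing step: the linear sums that result are
bounded using only the fact that their lengths are $O(P)$.

We parametrise the circle as follows. Let $\Omega=(\Q/\Z)\times\R$, with
the product of counting measure and Lebesgue measure. For
$\omega=(r/q,\gamma)\in\Omega$, with $r/q$ in lowest terms, put
\[
\alpha(\omega)=r/q+\gamma P^{-d}\in\R/\Z,\qquad
H(\omega)=qL=\max(q,q|\gamma|).
\]
We usually just write $\alpha$ and $H$. Note that
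\begin{equation}\label{integrable}
\int_\Omega H^{-\nu}\dd\omega
=\sum_{q=1}^\infty\frac{\varphi(q)}{q^\nu}\int_\R L^{-\nu}\dd\gamma<\infty
\qquad(\nu>2).
\end{equation}
A point of $\R/\Z$ has only finitely many preimages with $H$ below a given
bound. Choose the preimage with least $H$, taking the least $\gamma$ in
case of a tie, and let $D_P\subset\Omega$ be the Borel set of chosen
points. It maps bijectively onto $\R/\Z$, and
$\mathrm d\alpha=P^{-d}\,\mathrm d\gamma$. Orthogonality therefore gives
\begin{equation}\label{circle}
R_\calB(P,n)=\int_{\R/\Z}S(\alpha)e(-\alpha n)\dd\alpha
=P^{-d}\int_{D_P}S(\alpha)e(-\alpha n)\dd\omega.
\end{equation}

\begin{lemma}\label{domain}
Let $P\geq1$. The set $D_P$ contains every $\omega$ with $H\leq P/2$, and
\[
S_\calC(\alpha,P)\ll P^{s+\eps}H^{-\kappa}\qquad(\omega\in D_P).
\]
\end{lemma}

\begin{proof}
If $\omega'=(r'/q',\gamma')\neq\omega$ has the same image as $\omega$, then
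$(\gamma-\gamma')P^{-d}$ is a non-zero integer multiple of $1/(qq')$. Hence
$P^d\leq qq'|\gamma-\gamma'|\leq2H(\omega)H(\omega')$. For
$H(\omega)\leq P/2$ this forces $H(\omega')\geq P^{d-1}>H(\omega)$, so that
$\omega\in D_P$. For the second claim, the minimality of $H$ shows that
Lemma \ref{weyl} applies with $Q=H/2$.
\end{proof}

\section{Major arc analysis}\label{sec:major}

For every triple $t$ and every $\omega\in\Omega$ we define
\[
M_t(\omega)=(q/P)^{|t|}\,q^{-s}S_t(P;r,q)\,J_t(\gamma).
\]

\begin{lemma}\label{expansion}
If $N\geq1$ is an integer and $H\leq P$, then
\[
P^{-s}S(\alpha)=\sum_{|t|<N}M_t(\omega)+O\bigl((H/P)^N\bigr).
\]
\end{lemma}

\begin{proof}
Put $h=q/P$. Since $F$ is homogeneous,
\begin{equation}\label{classes}
P^{-s}S(\alpha)=q^{-s}\sum_{0\leq\bfz<q}e\Bigl(\frac rqF(\bfz)\Bigr)
\Sigma(\bfz),\qquad
\Sigma(\bfz)=h^s\sum_{\substack{\bfx\in P\calB\\ \bfx\equiv\bfz\ (q)}}
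f(\bfx/P).
\end{equation}
For a smooth function $g$ of one variable, \eqref{EM} with
$G(y)=g((z+qy)/P)$ reads
\[
\begin{split}
h\sum_{\substack{Pa<x\leq Pb\\x\equiv z\ (q)}}g(x/P)=\int_a^bg(u)\dd u
&+\sum_{k=1}^N\frac{(-h)^k}{k!}
\Bigl[\beta_k\Bigl(\frac{Pu-z}{q}\Bigr)g^{(k-1)}(u)\Bigr]_{u=a}^{u=b}\\
&-\frac{(-h)^N}{N!}\int_a^b\beta_N\Bigl(\frac{Pu-z}{q}\Bigr)g^{(N)}(u)\dd u.
\end{split}
\]
Apply this to $\Sigma(\bfz)$ in each of the $s$ variables. A term carrying
the factor $h^m$ involves a derivative of $f$ of order at most $m$, so by
\eqref{trivial} it is $O((hL)^m)$. As $hL=H/P\leq1$, the terms with
$m\geq N$ contribute $O((H/P)^N)$.

A term with $m<N$ contains no remainder integral. In the $i$th variable it
uses either the first integral, or the endpoint $b_i$ or $a_i$ with some
$k=\tau_i+1$. Placing $i$ in $I_3$, $I_1$ or $I_2$ accordingly, we obtain a
triple $t$ with $|t|=m$, and each such triple occurs once. Thus
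\[
\Sigma(\bfz)=\sum_{|t|<N}h^{|t|}J_t(\gamma)\prod_{i=1}^sw_i(z_i)
+O\bigl((H/P)^N\bigr),
\]
and we substitute this in \eqref{classes}.
\end{proof}

\section{Singular series}\label{sec:series}

The next bound also occurs in the proof of \cite[Lemma 6.1]{Sch14}. We
derive it from unweighted sums by partial summation.

\begin{lemma}\label{series}
For all $t$, all $P>0$ and $(r,q)=1$ we have
$S_t(P;r,q)\ll q^{s-\kappa+\eps}$.
\end{lemma}

\begin{proof}
For $0\leq z<q$ write $w_i(z)=\sum_{0\leq m\leq z}v_i(m)$. Each $\beta_k$
has bounded variation over a period, so $\sum_{0\leq m<q}|v_i(m)|\ll1$. Now
\[
S_t(P;r,q)=\sum_{0\leq\bfm<q}v_1(m_1)\cdots v_s(m_s)
\sum_{\bfm\leq\bfz<q}e\Bigl(\frac rqF(\bfz)\Bigr).
\]
The inner sum is $O(q^{s-\kappa+\eps})$ by Lemma \ref{domain}, applied to
$\omega=(r/q,0)$ with $2q$ in the role of $P$.
\end{proof}

\section{Singular integral}\label{sec:integral}

We now bound the integrals over all faces, with any number of derivatives,
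by moving the sides of the box.

\begin{lemma}\label{integral}
For all $t$ and all real $\gamma$ we have
$J_t(\gamma)\ll L^{|t|-\kappa+\eps}$.
\end{lemma}

\begin{proof}
We first treat an arbitrary box $\calC$ as in \cite[Lemma 5.2]{Bir62}. Put
$Y=2L^{\kappa+1}$. Comparing the integral with a Riemann sum, and applying
Lemma \ref{domain} to $\omega=(0,\gamma)$ with $Y$ in the role of $P$, we
find that
\begin{equation}\label{solid}
\int_\calC f(\bfx)\dd\bfx=Y^{-s}S_\calC(\gamma Y^{-d},Y)+O(L/Y)
\ll L^{-\kappa+\eps}.
\end{equation}
This settles the case $|t|=0$, so let $I=I_1\cup I_2$ be non-empty.

For $\bfu\in[0,1]^I$, enlarge $\calB$ by moving $b_i$ to $b_i+u_i$ for
$i\in I_1$ and $a_i$ to $a_i-u_i$ for $i\in I_2$. Let $W(\bfu)$ be the
integral of $f$ over the enlarged box, which still lies in $[-c,c]^s$. The
first differentiation in $u_i$ replaces the integration over $x_i$ by
evaluation at the moving endpoint, and each further one differentiates the
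integrand, up to sign. Consequently
\[
J_t(\gamma)=\pm\partial^{\bfk}W(\mathbf0),\qquad\text{where }
\bfk=(\tau_i+1)_{i\in I},\quad|\bfk|=|t|,
\]
and by \eqref{trivial} all derivatives of $W$ of order $N$ are $O(L^N)$.

Fix an integer $N>|t|+\kappa/\eps$, and let $T$ be the Taylor polynomial of
$W$ at $\mathbf0$ of order $N-1$. With $\rho=L^{-1-\eps}$, Taylor's theorem
and \eqref{solid} give
\[
T(\rho\bfu)=W(\rho\bfu)+O\bigl((\rho L)^N\bigr)\ll L^{-\kappa+\eps}
\qquad(\bfu\in[0,1]^I).
\]
All norms on the space of polynomials in $\bfu$ of degree less than $N$ are
equivalent, so the coefficients of $T(\rho\bfu)$ obey the same bound. The
coefficient of $\bfu^{\bfk}$ is $\pm\rho^{|t|}J_t(\gamma)/\bfk!$. Hence
$J_t(\gamma)\ll L^{|t|-\kappa+(|t|+1)\eps}$, which suffices since $\eps$ is
arbitrary.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
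Put $\lambda=K-1+\delta$, so that $K-1<\lambda\leq K$ and
$\lambda<\kappa-2$. Fix $\eps>0$ with $(K+1)\eps<\kappa-2-\lambda$. Lemmas
\ref{series} and \ref{integral} give
\begin{equation}\label{terms}
M_t(\omega)\ll(H/P)^{|t|}H^{-\kappa+\eps}
\end{equation}
for all $t$ and $\omega$. If $|t|<K$, then $|t|-\kappa+\eps<-2$. The same
two lemmas then show that $\grS_t$ and $\calJ_t$ converge absolutely and
are $O(1)$, and that
\[
\int_\Omega M_t(\omega)e(-\alpha n)\dd\omega
=P^{-|t|}\grS_t(P,n)\calJ_t(P^{-d}n).
\]
By \eqref{circle}, the error term in the theorem is therefore exactly
\[
P^{s-d}\int_\Omega E(\omega)e(-\alpha n)\dd\omega,\qquad
E(\omega)=\mathbf1_{D_P}(\omega)P^{-s}S(\alpha)-\sum_{|t|<K}M_t(\omega).
\]
We claim that on the whole of $\Omega$,
\begin{equation}\label{key}
E(\omega)\ll(H/P)^\lambda H^{-\kappa+(K+1)\eps}.
\end{equation}
The total exponent of $H$ here is less than $-2$. So \eqref{key} and
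\eqref{integrable} yield $\int_\Omega|E|\dd\omega\ll P^{-\lambda}$, which
proves the theorem.

Suppose first that $P\geq2H^{1+\eps}$. Then $\omega\in D_P$ by Lemma
\ref{domain}, and $H/P\leq H^{-\eps}$. Fix an integer
$N\geq K+\kappa/\eps$, so that $(H/P)^{N-K}\leq H^{-\kappa}$. From Lemma
\ref{expansion} and \eqref{terms} we get
\[
E(\omega)=\sum_{K\leq|t|<N}M_t(\omega)+O\bigl((H/P)^N\bigr)
\ll(H/P)^KH^{-\kappa+\eps}.
\]
This implies \eqref{key}, as $\lambda\leq K$.

Now suppose that $P<2H^{1+\eps}$. Lemma \ref{domain}, with $\eps/(1+\eps)$
in place of $\eps$, bounds the first term of $E(\omega)$ by
$O(H^{-\kappa+\eps})$. Together with \eqref{terms}, this shows that every
term of $E(\omega)$ is $O((H/P)^jH^{-\kappa+\eps})$ for some
$0\leq j\leq K-1$. Since $P/H<2H^\eps$ and $0<\lambda-j\leq K$, we have
\[
(H/P)^j=(H/P)^\lambda(P/H)^{\lambda-j}\ll(H/P)^\lambda H^{K\eps},
\]
and \eqref{key} follows again.
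\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Keep $\lambda$ as above and put $\nu=s-d-\lambda$. As $s\geq d\kappa$ and
$\lambda<\kappa-2$, we have $\nu>(d-1)(\kappa-1)+1>1$. For
$\calB=(-1,1]^s$ and every $Y>0$,
\begin{equation}\label{allY}
R_\calB(Y,0)-1=\sum_{|t|<K}\grS_t(Y,0)\calJ_t(0)Y^{s-d-|t|}+O(Y^\nu).
\end{equation}
For $Y\geq1$ this follows from Theorem \ref{thm1}. For $Y<1$ the left side
vanishes, and each term of the sum is $O(Y^\nu)$ because
$\grS_t(Y,0)\ll1$ by Lemma \ref{series}.

If $P\notin\Z$, none of the boxes $(P/m)\calB$ with $m=1,2,\ldots$ has an
integer point on its boundary, and M\"obius inversion gives
\[
N_X(P)=\frac12\sum_{m=1}^\infty\mu(m)\bigl(R_\calB(P/m,0)-1\bigr).
\]
Insert \eqref{allY} with $Y=P/m$. Since $\nu>1$, all the sums over $m$
converge absolutely, and the errors add up to $O(P^\nu)$. This is the first
assertion. The second follows by approaching an integer from above. Indeed,
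$N_X$ is continuous from the right, and the right-hand limit of
$\widetilde\grS_t$ exists by Lemma \ref{series} and dominated convergence.
\end{proof}

\end{document}
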